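\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=black,linkcolor=black]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}{Claim}[thm]
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{q}[thm]{Question}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand*\axiomfont[1]{\textsf{\textup{#1}}}
\newcommand\ch{\axiomfont{CH}}
\newcommand\zfc{\axiomfont{ZFC}}
\newcommand\ssr{\axiomfont{SSR}}
\newcommand\mm{\axiomfont{MM}}
\newcommand\pfa{\axiomfont{PFA}}
\newcommand\mrp{\axiomfont{MRP}}
\newcommand\pid{\axiomfont{PID}}
\newcommand\isp{\axiomfont{ISP}}
\newcommand\s{\subseteq}
\newcommand\bb{\mathbb}
\newcommand\mc{\mathcal}
\renewcommand{\restriction}{\mathbin\upharpoonright}

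\DeclareMathOperator{\add}{Add}
\DeclareMathOperator{\col}{Col}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\acc}{acc}
\DeclareMathOperator{\tr}{tr}

\title{Reflection, P-ideals and indecomposable ultrafilters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Lambie-Hanson, Rinot and Zhang proved that, under the Proper Forcing Axiom, uniform indecomposable ultrafilters live only on measurable cardinals and on countable suprema of measurable cardinals. They asked whether the Mapping Reflection Principle or the P-ideal dichotomy suffices. We settle both cases, as part of the following results.
\begin{enumerate}
\item The Mapping Reflection Principle suffices. It even implies that every $\aleph_1$-indecomposable ultrafilter is a sum of countably many countably complete ultrafilters.
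\item Semi-stationary reflection suffices for cardinals above $2^{\aleph_1}$, and this restriction cannot be removed.
\item The P-ideal dichotomy does not suffice. It is consistent with a uniform indecomposable ultrafilter over $\aleph_\omega$, and also with one over a non-measurable inaccessible cardinal.
\end{enumerate}
\end{abstract}
\maketitle

\section{Introduction}

A measure over a cardinal selects one piece from every partition into fewer pieces than that cardinal. If we ask only that countably many pieces be selected, we arrive at the indecomposable ultrafilters. The evident way to produce such an ultrafilter is to add up countably many measures. Whether there is any other way is a question of compactness: an indecomposable ultrafilter looks like such a sum on each small family of sets, and the issue is whether these local descriptions can be glued together. In this paper, we determine which of three well-known consequences of forcing axioms make the gluing possible. We begin with the definitions.

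\begin{definition}
Let $U$ be an ultrafilter over a set $I$.
\begin{enumerate}
\item $U$ is \emph{uniform} if all of its members have size $|I|$.
\item $U$ is \emph{$\mu$-indecomposable} if every $f:I\to\mu$ admits a set $C\in[\mu]^{<\mu}$ with $f^{-1}[C]\in U$. It is \emph{$[\aleph_1,\lambda]$-indecomposable} if this holds for all uncountable cardinals $\mu\le\lambda$.
\item $U$ is \emph{indecomposable} if $|I|>\aleph_1$ and $U$ is $\mu$-indecomposable for all uncountable cardinals $\mu<|I|$.
\end{enumerate}
\end{definition}

\begin{definition}\label{def: sum}
An ultrafilter $U$ over $I$ is a \emph{countable sum} if there are a partition $\langle I_n\mid n<k\rangle$ of $I$ with $k\le\omega$, countably complete (possibly principal) ultrafilters $W_n$ over $I$ with $I_n\in W_n$, and an ultrafilter $D$ over $k$, such that
\[U=\{A\s I\mid \{n<k\mid A\in W_n\}\in D\}.\]
\end{definition}

Silver \cite{silver} raised the question of whether a uniform indecomposable ultrafilter over an inaccessible cardinal makes that cardinal measurable, and Sheard \cite{sheard} showed that it need not. Prikry-type constructions of Ben-David and Magidor \cite{bdm} and of Woodin (see \cite{bg}) bring such ultrafilters down to $\aleph_\omega$. In the other direction, Goldberg \cite{goldberg} proved that above a strongly compact cardinal, uniform indecomposable ultrafilters are countable sums, and hence exist only over measurable cardinals and countable suprema of measurable cardinals. Lambie-Hanson, Rinot and Zhang \cite{lrz} obtained the latter conclusion at all cardinals from the Proper Forcing Axiom ($\pfa$), by way of the guessing model principle $\isp(\omega_2)$. They asked \cite[Question~6.1]{lrz} whether, at least for strong limit cardinals, it already follows from Moore's \emph{Mapping Reflection Principle} ($\mrp$) or from the \emph{P-ideal dichotomy} ($\pid$), both of which are consequences of $\pfa$.

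Our first theorem gives a positive answer for $\mrp$, with no strong limit assumption. Moreover, it requires indecomposability at the single cardinal $\aleph_1$, and it identifies the ultrafilter itself.

\begin{mainthm}\label{thmA}
Assume $\mrp$. Then an ultrafilter is $\aleph_1$-indecomposable if and only if it is a countable sum. Consequently:
\begin{enumerate}
\item if $\kappa$ carries a uniform indecomposable ultrafilter, then $\kappa$ is measurable or a supremum of countably many measurable cardinals;
\item if an uncountable cardinal $\kappa$ carries a uniform $\aleph_1$-indecomposable ultrafilter, then there is a measurable cardinal $\le\kappa$.
\end{enumerate}
\end{mainthm}

To our knowledge, the characterization and Clause~(2) were not previously recorded even under $\pfa$. The cardinal $\aleph_1$ is the one that matters here: by \cite[\S5]{lrz}, Martin's Maximum ($\mm$) is consistent with an inaccessible $\kappa$ that is not weakly compact and yet carries a uniform ultrafilter that is $\mu$-indecomposable whenever $\aleph_2\le\mu<\kappa$.

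The same method applies to the \emph{Semi-Stationary Reflection Principle} ($\ssr$), which follows from $\mm$ and, unlike $\mrp$, is compatible with $\ch$.

\begin{mainthm}\label{thmB}
\begin{enumerate}
\item Assume $\ssr$. Then an ultrafilter is $[\aleph_1,2^{\aleph_1}]$-indecomposable if and only if it is a countable sum. In particular, Clause~(1) of Theorem~\ref{thmA} holds for all $\kappa>2^{\aleph_1}$.
\item Relative to a supercompact cardinal with a measurable cardinal above it, $\ssr+\ch$ is consistent with a uniform indecomposable ultrafilter over some $\kappa\le2^{\aleph_1}$.
\end{enumerate}
\end{mainthm}

One might expect $\pid$ to behave likewise. Like $\mrp$, it refutes $\square(\lambda)$ for regular $\lambda\ge\omega_2$ and implies the Singular Cardinals Hypothesis \cite{todorcevic,moore,viale}, and Torres-P\'erez and Wu \cite{tpw} recently showed that it refutes $\square(\lambda,\omega)$. Our third theorem shows that the answer for $\pid$ is nevertheless negative, both at the least possible cardinal and in the setting of Silver's question.

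\begin{mainthm}\label{thmC}
Relative to two supercompact cardinals, each of the following is consistent with $\pid$.
\begin{enumerate}
\item $\aleph_\omega$ is a strong limit and carries a uniform indecomposable ultrafilter.
\item Some strongly inaccessible cardinal that is not measurable carries a uniform indecomposable ultrafilter.
\end{enumerate}
\end{mainthm}

The main ingredient is a preservation theorem: over a model of $\pfa$, an ultraproduct of $\omega_2$-directed closed forcings by a selective ultrafilter preserves $\pid$.

\subsection{Organization of this paper}
Section~\ref{sec: traces} contains a $\zfc$ analysis of ultrafilters that are not countable sums. In Section~\ref{sec: reflection}, we combine it with $\mrp$ and $\ssr$ to prove Theorems \ref{thmA} and \ref{thmB}(1). In Section~\ref{sec: ultraproducts}, we show that ultraproducts of forcing notions add indecomposable ultrafilters and can preserve $\pid$. In Section~\ref{sec: models}, we build the models for Theorems \ref{thmC} and \ref{thmB}(2). Section~\ref{sec: questions} lists two questions.

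\subsection{Notation and conventions}
Finite sets count as countable. For a set of ordinals $C$, $\acc(C)$ is the set of its members that are limit points of $C$. For $F:[X]^{<\omega}\to X$ and $a\s X$, $\cl_F(a)$ is the closure of $a$ under $F$. A forcing is \emph{$\mu$-closed} if decreasing sequences of length less than $\mu$ have lower bounds, and \emph{$\sigma$-closed} means $\omega_1$-closed.

We shall use the following observation freely. If $U$ is a $[\aleph_1,\lambda]$-indecomposable ultrafilter over $I$ and $f:I\to Y$ with $|Y|\le\lambda$, then $f^{-1}[C]\in U$ for some countable $C$. Indeed, any $C$ of least size with $f^{-1}[C]\in U$ is countable.

\section{Countable sums and guessing}\label{sec: traces}

\subsection{Countable sums}

\begin{lemma}\label{lem: cover}
An ultrafilter $U$ over $I$ is a countable sum if and only if $U\s\bigcup\mc W$ for some countable family $\mc W$ of countably complete ultrafilters over $I$.
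\end{lemma}
\begin{proof}
The forward implication is clear. For the converse, enumerate $\mc W$ without repetition as $\langle W_n\mid n<k\rangle$, and for $m\ne n$ pick $A_{m,n}\in W_m\setminus W_n$. The sets $I\cap\bigcap_{n\ne m}(A_{m,n}\setminus A_{n,m})\in W_m$ are pairwise disjoint, so there is a partition $\langle I_n\mid n<k\rangle$ of $I$ with $I_n\in W_n$. Let $D:=\{B\s k\mid\bigcup_{n\in B}I_n\in U\}$.

Given $A\in U$, put $B:=\{n\mid A\notin W_n\}$. The set $A\cap\bigcup_{n\in B}I_n$ belongs to no $W_n$, so it is not in $U$, and hence $B\notin D$. Thus $U$ is included in, and so equal to, the ultrafilter displayed in Definition~\ref{def: sum}.
\end{proof}

\begin{lemma}\label{lem: sums}
Suppose that $U$ is a countable sum.
\begin{enumerate}
\item If $\mu$ is an uncountable cardinal and no cardinal $\le\mu$ is measurable, then $U$ is $\mu$-indecomposable.
\item If $U$ is a uniform indecomposable ultrafilter over $\kappa$, then $\kappa$ is measurable or a supremum of countably many measurable cardinals.
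\end{enumerate}
\end{lemma}
\begin{proof}
Let $I_n,W_n,D$ be as in Definition~\ref{def: sum}.

(1) Every $W_n$ is $\mu^+$-complete. So, given $f:I\to\mu$, there are $\eta_n$ with $f^{-1}\{\eta_n\}\in W_n$, and then $f^{-1}[\{\eta_n\mid n<k\}]\in U$.

(2) As $U$ contains no countable set, $B:=\{n\mid W_n\text{ is nonprincipal}\}$ is in $D$. For $n\in B$, the completeness $\kappa_n$ of $W_n$ is a measurable cardinal $\le\kappa$, and there is a map from $I_n$ to $\kappa_n$ with no fiber in $W_n$. Let $\mu:=\sup_{n\in B}\kappa_n$, and let $f:\kappa\to\mu$ extend all of these maps. If $C$ is countable, then $f^{-1}[C]\notin W_n$ for all $n\in B$, so $f^{-1}[C]\notin U$. Since $U$ is indecomposable, $\mu=\kappa$.
\end{proof}

\subsection{Traces}
For the rest of this section and throughout the next, fix an infinite set $I$ and let
\[\Lambda:=[\mc P(I)]^{\aleph_1}.\]
Note that any $\aleph_1$ many members of $\Lambda$ have an upper bound in $(\Lambda,\s)$. The \emph{trace} of a point $i\in I$ on $x\in\Lambda$ is
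\[\tr_x(i):=\{A\in x\mid i\in A\}.\]
Let $\mc G$ be the set of all functions $g:\mc P(x)\to\omega_1$ with $x\in\Lambda$. For such a $g$, we write $x^g:=x$ and $\hat g(i):=g(\tr_x(i))$.

Fix a regular $\chi$ such that $X:=H(\chi)$ has $\mc P(\mc P(I))$ and $\mc G$ as elements, and fix a regular $\theta$ much larger than $|X|$. By a \emph{model} we mean some $M\prec H(\theta)$ of size at most $\aleph_1$ with $I,X\in M$. For a model $M$, the set $x_M:=\bigcup(\Lambda\cap M)$ is in $\Lambda$ and includes $\mc P(I)\cap M$.

The next definition adapts the guessing of Viale and Weiss \cite{vw}. The idea of reading off countably complete ultrafilters from guessed traces comes from \cite[\S5]{lrz}.

\begin{definition}
Let $M$ be a model and $i\in I$.
\begin{enumerate}
\item $i$ is \emph{$M$-approximated} if $\tr_x(i)\in M$ for all $x\in\Lambda\cap M$.
\item $i$ is \emph{$M$-guessed} if there is a countably complete ultrafilter $W\in M$ over $I$ such that $i\in\bigcap(W\cap M)$.
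\end{enumerate}
\end{definition}

Both properties depend only on $\tr_{x_M}(i)$. A \emph{slalom} is a function $\Phi$, defined on a cofinal subset of $\Lambda$, such that each $\Phi(x)$ is a countable subset of $\mc P(x)$. The next lemma is a version of Kurepa's classical argument that trees with narrow levels have branches.

\begin{lemma}\label{lem: slalom}
Let $M$ be a model, $\Phi\in M$ a slalom, and $i\in I$. If $\tr_x(i)\in\Phi(x)$ for all $x\in\dom(\Phi)\cap M$, then $i$ is $M$-guessed.
\end{lemma}
\begin{proof}
Put $\Gamma:=\dom(\Phi)$. Say that $j\in I$ \emph{obeys} $a\s\Gamma$ if $\tr_y(j)\in\Phi(y)$ for all $y\in a$. For $x\in\Gamma$, let $\Psi(x)$ consist of those $s\in\Phi(x)$ such that every countable $a\s\Gamma$ is obeyed by some $j$ with $\tr_x(j)=s$. Then $\Psi\in M$. If $x\in\Gamma\cap M$, then $\tr_x(i)\in\Phi(x)\s M$, and $i$ obeys every countable $a\s\Gamma$ that belongs to $M$. By elementarity,
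\begin{equation}\label{eq: psi}
\tr_x(i)\in\Psi(x)\quad\text{for all }x\in\Gamma\cap M.
\end{equation}

\begin{claim}
For $x\s y$ in $\Gamma$, the map $s\mapsto s\cap x$ sends $\Psi(y)$ onto $\Psi(x)$.
\end{claim}
\begin{proof}
If $s\in\Psi(y)$, then applying the definition to sets of the form $a\cup\{x\}$ shows that $s\cap x\in\Psi(x)$. Now let $t\in\Psi(x)$. For each $s\in\Phi(y)\setminus\Psi(y)$, fix a countable $a_s$ witnessing that $s\notin\Psi(y)$. Some $j$ with $\tr_x(j)=t$ obeys the countable set $\{y\}\cup\bigcup_s a_s$. Then $\tr_y(j)\in\Psi(y)$ and $\tr_y(j)\cap x=t$.
\end{proof}

\begin{claim}
There is $x^*\in\Gamma$ such that, for all $y\supseteq x^*$ in $\Gamma$, the above map from $\Psi(y)$ to $\Psi(x^*)$ is injective.
\end{claim}
\begin{proof}
Otherwise, build an increasing sequence $\langle x_\xi\mid\xi<\omega_1\rangle$ in $\Gamma$ such that none of the maps $\Psi(x_{\xi+1})\to\Psi(x_\xi)$ is injective, and let $y\in\Gamma$ be an upper bound. By surjectivity, for each $\xi$ there are two members of $\Psi(y)$ that agree on $x_\xi$ but not on $x_{\xi+1}$. No pair serves for two values of $\xi$. This is impossible, as $\Psi(y)$ is countable.
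\end{proof}

Pick such an $x^*$ in $M$. For $y\supseteq x^*$ in $\Gamma$, let $s_y$ be the unique member of $\Psi(y)$ with $s_y\cap x^*=\tr_{x^*}(i)$. These sets cohere, so their union $W$ satisfies $W\cap y=s_y$. Also $W\in M$, because $\tr_{x^*}(i)\in M$. Every countable subset of $\mc P(I)$ is included in one of these $y$, and $s_y$ is the trace of a point. Hence $W$ is a countably complete ultrafilter. By \eqref{eq: psi}, $s_y=\tr_y(i)$ whenever $y\in M$, so $i\in\bigcap(W\cap M)$.
\end{proof}

\subsection{Omitting unguessed traces}
We next build countable sets that omit the traces of prescribed unguessed points. The tree argument that we use is in the style of the games of Sakai and Veli\v{c}kovi\'c \cite{sv}, with a notion of largeness designed to fit Lemma~\ref{lem: slalom}.

\begin{definition}
For $\mc A\s\mc G$, $\delta<\omega_1$ and $x\in\Lambda$, let
\[Z(\mc A,\delta,x):=\{s\s x\mid g(s)<\delta\text{ for every }g\in\mc A\text{ with }x^g=x\}.\]
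We call $\mc A$ \emph{$\delta$-large} if $Z(\mc A,\delta,x)$ is countable for cofinally many $x\in\Lambda$.
\end{definition}

Note that the empty set is not $\delta$-large.

\begin{lemma}\label{lem: diagonal}
If, for each $\delta<\omega_1$, the set $\mc A_\delta\s\mc G$ is not $\delta$-large, then $\bigcup_{\delta<\omega_1}\mc A_\delta\ne\mc G$.
\end{lemma}
\begin{proof}
There is a single $x\in\Lambda$ such that $Z(\mc A_\delta,\delta,x)$ is uncountable for every $\delta<\omega_1$. Recursively pick pairwise distinct $s_\delta\in Z(\mc A_\delta,\delta,x)$, and take $g:\mc P(x)\to\omega_1$ with $g(s_\delta)=\delta$ for all $\delta$. Then $g$ is in no $\mc A_\delta$.
\end{proof}

\begin{lemma}\label{lem: tree}
For every $F:[X]^{<\omega}\to X$, there are an infinite $\delta<\omega_1$ and a set $T\s{}^{<\omega}\mc G$ such that $\emptyset\in T$ and, for all $\sigma\in T$:
\begin{enumerate}
\item $\cl_F(\delta\cup\im(\sigma))\cap\omega_1=\delta$;
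\item $\{g\mid\sigma{}^\smallfrown\langle g\rangle\in T\}$ is $\delta$-large.
\end{enumerate}
\end{lemma}
\begin{proof}
For $\delta<\omega_1$, let $T^0_\delta$ be the set of all $\sigma\in{}^{<\omega}\mc G$ satisfying (1). Let
\[T^{\rho+1}_\delta:=\{\sigma\in T^\rho_\delta\mid\{g\mid\sigma{}^\smallfrown\langle g\rangle\in T^\rho_\delta\}\text{ is $\delta$-large}\},\]
and take intersections at limit stages. The eventual value $T_\delta$ of this sequence satisfies (1) and (2). Suppose, towards a contradiction, that $\emptyset\notin T_\delta$ for every infinite $\delta$.

For $\sigma\in T^0_\delta\setminus T_\delta$, let the \emph{$\delta$-rank} of $\sigma$ be the ordinal $\rho$ with $\sigma\in T_\delta^\rho\setminus T_\delta^{\rho+1}$, and let $\mc A^\sigma_\delta:=\{g\mid\sigma{}^\smallfrown\langle g\rangle\in T^\rho_\delta\}$. For all other $\sigma$, let $\mc A^\sigma_\delta:=\emptyset$. In either case, $\mc A^\sigma_\delta$ is not $\delta$-large. By Lemma~\ref{lem: diagonal}, we may recursively pick $g_n\in\mc G\setminus\bigcup_{\delta<\omega_1}\mc A_\delta^{\sigma_n}$, where $\sigma_n:=\langle g_m\mid m<n\rangle$.

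Now choose an infinite $\delta$ with $\cl_F(\delta\cup\{g_n\mid n<\omega\})\cap\omega_1=\delta$. Every $\sigma_n$ is in $T^0_\delta$, and $\sigma_0\notin T_\delta$. If $\sigma_n$ has $\delta$-rank $\rho$, then $\sigma_{n+1}\notin T^\rho_\delta$, so $\sigma_{n+1}$ has a smaller $\delta$-rank. This yields an infinite decreasing sequence of ordinals.
\end{proof}

\begin{lemma}\label{lem: omit}
Let $M$ be a model and let $F:[X]^{<\omega}\to X$ be in $M$. Then there is an infinite $\delta\in M\cap\omega_1$ with the following property. Whenever $k\le\omega$ and $\langle j_n\mid n<k\rangle$ is a sequence of points that are not $M$-guessed, there are $g_n\in\mc G\cap M$ for $n<k$ such that:
\begin{enumerate}
\item $\cl_F(\delta\cup\{g_n\mid n<k\})\cap\omega_1=\delta$;
\item for all $n<k$, if $\tr_{x^{g_n}}(j_n)\in M$, then $\hat g_n(j_n)\ge\delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $\delta,T\in M$ as in Lemma~\ref{lem: tree}. We choose the $g_n$ recursively so that each finite initial segment of their sequence lies in $T$. This secures (1).

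Given $\sigma=\langle g_m\mid m<n\rangle\in T\cap M$, let $\mc A:=\{g\mid\sigma{}^\smallfrown\langle g\rangle\in T\}$. The map $x\mapsto Z(\mc A,\delta,x)$, restricted to those $x$ at which its value is countable, is a slalom in $M$. By Lemma~\ref{lem: slalom}, there is $x\in\Lambda\cap M$ such that $s:=\tr_x(j_n)$ is not in $Z(\mc A,\delta,x)$. So there is $g\in\mc A$ with $x^g=x$ and $g(s)\ge\delta$. If $s\in M$, let $g_n$ be such a $g$ in $M$. Otherwise, let $g_n$ be any member of $\mc A\cap M$ with $x^{g_n}=x$.
\end{proof}

\subsection{Finding unguessed points}
Let $U$ be an $[\aleph_1,2^{\aleph_1}]$-indecomposable ultrafilter over $I$. We say that a countable set $J\s I$ \emph{represents $U$ on $x\in\Lambda$} if
\[E(x,J):=\{i\in I\mid\exists j\in J\ (\tr_x(i)=\tr_x(j))\}\]
belongs to $U$. Since $|\mc P(x)|=2^{\aleph_1}$, there is such a $J$ for every $x\in\Lambda$.

\begin{lemma}\label{lem: chain}
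Suppose that $U$ is $[\aleph_1,2^{\aleph_1}]$-indecomposable and is not a countable sum. Let $M^*$ be the union of a continuous $\in$-chain $\langle M_\nu\mid\nu<\omega_1\rangle$ of countable models with $U\in M_0$. Then $U$ is represented on $x_{M^*}$ by a countable set of points that are $M^*$-approximated and not $M^*$-guessed.
\end{lemma}
\begin{proof}
Let $J_0$ represent $U$ on $x_{M^*}$. As $J_0$ is countable, there is $\nu<\omega_1$ such that, for all $j\in J_0$:
\begin{itemize}
\item if $j$ is $M^*$-guessed, then this is witnessed by some $W\in M_\nu$;
\item if $j$ is not $M^*$-approximated, then this is witnessed by some $x\in\Lambda\cap M_\nu$.
\end{itemize}
Let $\mc W$ be the set of countably complete ultrafilters over $I$ that belong to $M_\nu$, and let $y:=x_{M_\nu}$. Both $\mc W$ and $y$ are in $M^*$. By Lemma~\ref{lem: cover} and elementarity, there is $A\in(U\cap M^*)\setminus\bigcup\mc W$. There is also a countable $C\in M^*$ such that $B:=\{i\in I\mid\tr_y(i)\in C\}$ is in $U$.

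Put $J:=J_0\cap A\cap B$. Since $A,B\in x_{M^*}$, we have
\[E(x_{M^*},J)=E(x_{M^*},J_0)\cap A\cap B\in U.\]
Let $j\in J$. Then $\tr_y(j)\in C\s M^*$, so $\tr_x(j)\in M^*$ for every $x\in\Lambda\cap M_\nu$. Hence $j$ is $M^*$-approximated. Also, $j\in A$, while $I\setminus A\in W\cap M^*$ for every $W\in\mc W$. Hence $j$ is not $M^*$-guessed.
\end{proof}

\section{The impact of reflection principles}\label{sec: reflection}

\subsection{Mapping reflection}
We recall the principle, whose formulation refers to an arbitrary uncountable $X$ and an arbitrary regular $\theta$ with $[X]^{\aleph_0}\in H(\theta)$.

\begin{definition}[Moore, \cite{moore}]
A set $\Sigma\s[X]^{\aleph_0}$ is \emph{open} if each $N\in\Sigma$ has a finite subset $a$ such that every countably infinite $N'$ with $a\s N'\s N$ is in $\Sigma$. For a countable $M\prec H(\theta)$ with $X\in M$, it is \emph{$M$-stationary} if $\Sigma\cap E\cap M\ne\emptyset$ for every club $E\s[X]^{\aleph_0}$ in $M$.

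$\mrp$ states that, if $\Sigma$ is a map defined on a club of such $M$ and each $\Sigma(M)$ is open and $M$-stationary, then there is a continuous $\in$-chain $\langle M_\nu\mid\nu<\omega_1\rangle$ in $\dom(\Sigma)$ such that, for every nonzero limit $\nu<\omega_1$ and all large enough $\xi<\nu$, $M_\xi\cap X\in\Sigma(M_\nu)$.
\end{definition}

\begin{fact}[Moore, \cite{moore}]\label{fact: moore}
$\pfa$ implies $\mrp$, and $\mrp$ implies $2^{\aleph_1}=\aleph_2$.
\end{fact}

\begin{fact}[Kunen--Prikry, \cite{kp}]\label{fact: kp}
If $\mu$ is regular, then every $\mu$-indecomposable ultrafilter is $\mu^+$-indecomposable.
\end{fact}

\begin{thm}\label{thm: mrp}
$\mrp$ implies that every $[\aleph_1,2^{\aleph_1}]$-indecomposable ultrafilter is a countable sum.
\end{thm}
\begin{proof}
Suppose that $U$ is a counterexample over $I$. For each countable model $M$ with $U\in M$, choose $J_M$ representing $U$ on $x_M$, and let $\langle j^M_n\mid n<k_M\rangle$, with $k_M\le\omega$, list the members of $J_M$ that are not $M$-guessed. As in \cite{moore}, we use a ladder to handle finitely many of these at a time. So, let $\langle\gamma^M_n\mid n<\omega\rangle$ be increasing and cofinal in $M\cap\omega_1$. Define $\Sigma(M)$ to be the set of all $N\in[X]^{\aleph_0}$ such that:
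\begin{itemize}
\item $\sup(N\cap\omega_1)<M\cap\omega_1$;
\item for every $n<k_M$ with $\gamma_n^M<\sup(N\cap\omega_1)$, there is $x\in\Lambda\cap N$ with $\tr_x(j_n^M)\notin N$.
\end{itemize}

\begin{claim}
$\Sigma(M)$ is open and $M$-stationary.
\end{claim}
\begin{proof}
For $N\in\Sigma(M)$, only finitely many $n$ are relevant to the second requirement. Any countably infinite subset of $N$ that contains a witness $x$ for each of them is again in $\Sigma(M)$. So $\Sigma(M)$ is open.

Given a club $E\in M$, fix $F\in M$ such that every countably infinite subset of $X$ closed under $F$ is in $E$ and is an elementary submodel of $X=H(\chi)$. Let $\delta$ be given by Lemma~\ref{lem: omit}, and let $k$ be the number of $n<k_M$ with $\gamma^M_n<\delta$. This number is finite. Obtain $\langle g_n\mid n<k\rangle$ for the points $\langle j_n^M\mid n<k\rangle$, and put
\[N:=\cl_F(\delta\cup\{g_n\mid n<k\}).\]
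Then $N\in E\cap M$, $N\s M$ and $N\cap\omega_1=\delta$. Fix $n<k$ and let $x:=x^{g_n}$, so that $x\in N$. If $\tr_x(j^M_n)$ were in $N$, then $\hat g_n(j_n^M)$ would be in $N\cap\omega_1=\delta$, contrary to Lemma~\ref{lem: omit}(2). Thus $N\in\Sigma(M)$.
\end{proof}

Let $\langle M_\nu\mid\nu<\omega_1\rangle$ be given by $\mrp$, let $M^*$ be its union, and let $J$ be given by Lemma~\ref{lem: chain}. For each $j\in J$, the map $x\mapsto\tr_x(j)$ sends $\Lambda\cap M^*$ into $M^*$, and there is a map sending each countably complete ultrafilter $W\in M^*$ over $I$ to a member of $W\cap M^*$ that omits $j$. Closing under these countably many maps, we get a club $C\s\omega_1$ such that, for all $\xi\in C$, every $j\in J$ is $M_\xi$-approximated and not $M_\xi$-guessed.

Pick $\nu\in\acc(C)$ and write $M:=M_\nu$. The sets $E(x_{M^*},J)$ and $E(x_M,J_M)$ are in $U$, so they meet. Hence there are $j\in J$ and $j'\in J_M$ with the same trace on $x_M$. As $j$ is not $M$-guessed, neither is $j'$, and so $j'=j^M_n$ for some $n<k_M$. Take $\xi\in C\cap\nu$ so large that $M_\xi\cap X\in\Sigma(M)$ and $\gamma^M_n<M_\xi\cap\omega_1$. Then there is $x\in\Lambda\cap M_\xi$ with $\tr_x(j')\notin M_\xi$. But $\tr_x(j')=\tr_x(j)$, and $j$ is $M_\xi$-approximated. This is a contradiction.
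\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
By Facts \ref{fact: moore} and \ref{fact: kp}, every $\aleph_1$-indecomposable ultrafilter is $[\aleph_1,2^{\aleph_1}]$-indecomposable. So it is a countable sum, by Theorem~\ref{thm: mrp}. The converse and the two consequences follow from Lemma~\ref{lem: sums}, since a uniform ultrafilter over $\kappa$ is never $\kappa$-indecomposable.
\end{proof}

\subsection{Semi-stationary reflection}
For countable sets $N$ and $N'$, write $N\sqsubseteq N'$ if $N\s N'$ and $N\cap\omega_1=N'\cap\omega_1$. The following is Shelah's principle \cite[Chapter~XIII]{shelah}, phrased in terms of upward closures.

\begin{definition}
$\ssr$ states that, for every set $X\supseteq\omega_1$ and every stationary $S\s[X]^{\aleph_0}$ that is upward closed under $\sqsubseteq$, there is $R\in[X]^{\aleph_1}$ such that $\omega_1\s R$ and $S\cap[R]^{\aleph_0}$ is stationary in $[R]^{\aleph_0}$.
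\end{definition}

\begin{thm}\label{thm: ssr}
$\ssr$ implies that every $[\aleph_1,2^{\aleph_1}]$-indecomposable ultrafilter is a countable sum.
\end{thm}
\begin{proof}
Suppose that $U$ is a counterexample over $I$. For $N\in[X]^{\aleph_0}$, let
\[A_N:=\{i\in I\mid\exists g\in\mc G\cap N\ (\hat g(i)\notin N)\},\]
and put $S:=\{N\in[X]^{\aleph_0}\mid A_N\in U\}$. As each $\hat g$ takes values in $\omega_1$, the set $S$ is upward closed under $\sqsubseteq$.

To see that $S$ is stationary, let $F:[X]^{<\omega}\to X$. Take a chain as in Lemma~\ref{lem: chain} with $F\in M_0$, and let $J=\{j_n\mid n<\omega\}$ be given by that lemma. Apply Lemma~\ref{lem: omit} to $M^*$, $F$ and these points, and let $N:=\cl_F(\delta\cup\{g_n\mid n<\omega\})$. Since $j_n$ is $M^*$-approximated, $\hat g_n(j_n)\ge\delta=N\cap\omega_1$. Since $x^{g_n}\s x_{M^*}$ for all $n$, it follows that $E(x_{M^*},J)\s A_N$. So $N\in S$.

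Now let $R\in[X]^{\aleph_1}$ with $\omega_1\s R$. Choose $x\in\Lambda$ that includes $x^g$ for every $g\in\mc G\cap R$, and let $J'$ represent $U$ on $x$. There is a club of $N\in[R]^{\aleph_0}$ such that $\hat g(j)\in N$ for all $g\in\mc G\cap N$ and $j\in J'$. For any such $N$, the set $A_N$ is disjoint from $E(x,J')$, so $N\notin S$. This contradicts $\ssr$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}(1)]
Combine Theorem~\ref{thm: ssr} with Lemma~\ref{lem: sums}, noting that no cardinal $\le2^{\aleph_1}$ is measurable.
\end{proof}

\section{Ultraproducts of forcing notions}\label{sec: ultraproducts}

Throughout this section, $D$ is a nonprincipal ultrafilter over $\omega$, $\langle\bb Q_n\mid n<\omega\rangle$ is a sequence of $\sigma$-closed forcings, and $(\bb Q,\le)$ is their full product. For $p,q\in\bb Q$, let
\[B(p,q):=\{n<\omega\mid p(n)\le q(n)\}.\]
Write $p\le_Dq$ if $B(p,q)\in D$, and $p=_Dq$ if $p$ and $q$ agree on a set in $D$. The \emph{ultraproduct} $\prod_n\bb Q_n/D$ is the forcing $\bb P:=(\bb Q,\le_D)$. By altering $p$ outside $B(p,q)$, we see that
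\begin{equation}\label{eq: proj}
\text{if }p\le_Dq,\text{ then there is }p'\le q\text{ with }p'=_Dp.
\end{equation}
It follows that $\bb P$ is $\sigma$-closed, and that every $\bb Q$-generic $H$ induces a $\bb P$-generic
\[G:=\{p\mid\exists q\in H\ (q\le_Dp)\}.\]
For every $B\in D$, this $G$ is computable from $H\restriction B:=\{q\restriction B\mid q\in H\}$. In particular, if $\bb Q_n$ is $\mu^+$-closed for all but finitely many $n$, then $\bb P$ adds no $\mu$-sequences of ordinals.

\subsection{Adding an indecomposable ultrafilter}
Taking a $D$-limit of measures that exist only generically is the method of \cite[\S4]{lrz}. Garti, Gitik and Shelah \cite{ggs} define an ultrafilter over $\aleph_\omega$ in a related way, from a scale in an ultraproduct of forcings. Here, the generic filter for $\bb P$ takes the place of the scale.

\begin{lemma}\label{lem: seal}
Let $G$ be $\bb P$-generic, and let $\langle\mc D_n\mid n<\omega\rangle\in V[G]$ be such that each $\mc D_n$ is dense open in $\bb Q_n$. Then there is $p\in G$ with $p(n)\in\mc D_n$ for all $n$.
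\end{lemma}
\begin{proof}
Let $p_0$ force that $\langle\dot{\mc D}_n\mid n<\omega\rangle$ is such a sequence. Given $p_n\le p_0$, find $p'\le_Dp_n$ and $r\le p_n(n)$ such that $p'\Vdash_{\bb P}\check r\in\dot{\mc D}_n$. By \eqref{eq: proj}, and since $D$ is nonprincipal, there is $p_{n+1}\le p_n$ with $p_{n+1}=_Dp'$ and $p_{n+1}(n)=r$. Any lower bound $p$ in $\bb Q$ of $\langle p_n\mid n<\omega\rangle$ forces that $p(n)\in\dot{\mc D}_n$ for all $n$.
\end{proof}

For an inner model $V'$, a \emph{$V'$-measure over $\nu$} is a nonprincipal ultrafilter on $\mc P(\nu)\cap V'$ such that every function in $V'$ from $\nu$ to a smaller ordinal is constant on a member of the ultrafilter.

\begin{lemma}\label{lem: ultrafilter}
Let $G$ be $\bb P$-generic. Suppose that, in $V[G]$, $\langle\kappa_n\mid n<\omega\rangle$ is a nondecreasing sequence of cardinals above $\aleph_1$ with supremum $\kappa$, and that forcing with $\bb Q_n$ over $V[G]$ adds a $V[G]$-measure over $\kappa_n$. Then $\kappa$ carries a uniform indecomposable ultrafilter in $V[G]$.
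\end{lemma}
\begin{proof}
Work in $V[G]$, where $D$ is still an ultrafilter. Let $\dot W_n$ be a $\bb Q_n$-name for the measure, and let $U$ be the set of all $A\s\kappa$ such that, for some $p\in G$,
\[\{n<\omega\mid p(n)\Vdash_{\bb Q_n}A\cap\kappa_n\in\dot W_n\}\in D.\]
As $G$ is $\le_D$-directed, $U$ is a proper filter. Given $A\s\kappa$, Lemma~\ref{lem: seal} provides $p\in G$ such that each $p(n)$ decides whether $A\cap\kappa_n\in\dot W_n$. So $U$ is an ultrafilter. If $|A|<\kappa$, then $A\cap\kappa_n$ is forced out of $\dot W_n$ whenever $\kappa_n>|A|$. So $U$ is uniform.

Finally, let $f:\kappa\to\mu$ with $\mu<\kappa$. By Lemma~\ref{lem: seal}, there is $p\in G$ such that, for each $n$ with $\kappa_n>\mu$, there is $\eta_n$ for which $p(n)$ forces $f^{-1}\{\eta_n\}\cap\kappa_n\in\dot W_n$. The preimage of the countable set of these $\eta_n$ is in $U$.
\end{proof}

\subsection{Preserving the P-ideal dichotomy}
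A \emph{P-ideal} on an ordinal $\lambda$ is an ideal $\mc I$ of countable subsets of $\lambda$, containing all finite ones, such that any countably many members of $\mc I$ are included modulo finite in a single member. A set is \emph{orthogonal} to $\mc I$ if it includes no infinite member of $\mc I$.

\begin{definition}[Todorcevic, \cite{todorcevic}]
$\pid$ states that, for every P-ideal $\mc I$ on an ordinal $\lambda$, either there is $Y\in[\lambda]^{\aleph_1}$ with $[Y]^{\aleph_0}\s\mc I$, or $\lambda$ is a union of countably many sets orthogonal to $\mc I$.
\end{definition}

\begin{fact}\label{fact: pfa}
\begin{enumerate}
\item (Todorcevic, \cite{todorcevic}) $\pfa$ implies $\pid$.
\item (see \cite{ky}) $\pfa$ is preserved by $\omega_2$-directed closed forcing.
\end{enumerate}
\end{fact}

Selective ultrafilters exist under Martin's Axiom, and hence under $\pfa$. We need the following property of theirs.

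\begin{fact}[Grigorieff, \cite{grigorieff}]\label{fact: selective}
Suppose that $D$ is selective and $T\s{}^{<\omega}\omega$ is a nonempty tree such that $\{n\mid u{}^\smallfrown\langle n\rangle\in T\}\in D$ for all $u\in T$. Then $T$ has an infinite branch $b$ with $\im(b)\in D$.
\end{fact}

We start with a standard argument about closed forcing.

\begin{lemma}\label{lem: closed}
Let $\mc I$ be a P-ideal on $\lambda$. In any $\sigma$-closed forcing extension, every subset of $\lambda$ orthogonal to $\mc I$ is included in a ground model set orthogonal to $\mc I$.
\end{lemma}
\begin{proof}
Suppose that $r_0$ forces $\dot Y$ to be a counterexample. For $r\le r_0$, the set $Y_r:=\{\alpha\mid\exists r'\le r\ (r'\Vdash\check\alpha\in\dot Y)\}$ is forced by $r$ to include $\dot Y$, so it includes an infinite member of $\mc I$. Let $M$ be a countable elementary submodel containing everything relevant, and let $A^*\in\mc I$ include every member of $\mc I\cap M$ modulo finite. For $r\le r_0$ in $M$, the set $Y_r\cap A^*\cap M$ is then infinite. So we can find a decreasing sequence $\langle r_l\mid l<\omega\rangle$ of conditions from $M$ and distinct $\alpha_l\in A^*$ with $r_{l+1}\Vdash\check\alpha_l\in\dot Y$. A lower bound forces $\dot Y\cap A^*$ to be infinite, which is a contradiction.
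\end{proof}

We would like to run this argument for the passage from $V[G]$ to $V[H]$. The difficulty is that a coordinatewise decreasing sequence from $G$ need not have a coordinatewise lower bound in $G$. We overcome it by protecting one more coordinate at each step. Selectivity lets us arrange that the protected coordinates form a set in $D$.

\begin{thm}\label{thm: orthogonal}
Suppose that $D$ is selective. Let $H$ be $\bb Q$-generic, let $G$ be the induced $\bb P$-generic, and let $\mc I$ be a P-ideal on $\lambda$ in $V[G]$. Then every $S\s\lambda$ in $V[H]$ that is orthogonal to $\mc I$ is included in a set from $V[G]$ that is orthogonal to $\mc I$.
\end{thm}
\begin{proof}
Suppose not, and work in $V$. Fix a $\bb P$-name $\dot{\mc I}$ for a P-ideal on $\lambda$, a $\bb Q$-name $\dot S$, and $q^*\in\bb Q$ forcing that they form a counterexample. For $q\in\bb Q$ and a finite $a\s\omega$, call $p\in\bb Q$ \emph{$(q,a)$-good} if there are a countably infinite $A\s\lambda$ and conditions $\langle r_\alpha\mid\alpha\in A\rangle$ such that $p\Vdash_{\bb P}\check A\in\dot{\mc I}$ and, for all $\alpha\in A$,
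\[r_\alpha\le q,\qquad r_\alpha\Vdash_{\bb Q}\check\alpha\in\dot S,\qquad a\s B(p,r_\alpha)\in D.\]

\begin{claim}\label{claim: good}
For all $q\le q^*$ and all finite $a\s\omega$, there is a $(q,a)$-good $p\le q$.
\end{claim}
\begin{proof}
Take a $\bb Q$-generic $H$ containing $q$, and let $G,\mc I,S$ be the resulting objects. Since $G\in V[H\restriction(\omega\setminus a)]$, the filter $H\restriction a$ is generic over $V[G]$ for $\prod_{n\in a}\bb Q_n$, and this forcing is $\sigma$-closed in $V[G]$. The set
\[Y:=\{\alpha<\lambda\mid\exists r\in G\ (r\le q,\ r\restriction a\in H\restriction a,\text{ and }r\Vdash_{\bb Q}\check\alpha\in\dot S)\},\]
in which $\Vdash_{\bb Q}$ is computed in $V$, belongs to $V[G][H\restriction a]$ and includes $S$. If $Y$ were orthogonal to $\mc I$, then Lemma~\ref{lem: closed}, applied in $V[G]$, would cover $S$ by an orthogonal set from $V[G]$. This is contrary to the choice of $q^*$.

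So there is an infinite $A\in\mc I$ with $A\s Y$. Choose a witness $r_\alpha$ for each $\alpha\in A$. As $\bb Q$ is $\sigma$-closed, $A$ and $\langle r_\alpha\mid\alpha\in A\rangle$ are in $V$. Each of the sets
\[\{p\mid p\Vdash_{\bb P}\check A\in\dot{\mc I}\}\quad\text{and}\quad\{p\mid a\s B(p,r_\alpha)\in D\}\quad(\alpha\in A)\]
is open in $\bb Q$ and meets $H$. By $\sigma$-closure and genericity, some $p\le q$ in $H$ belongs to all of them. This $p$ is $(q,a)$-good.
\end{proof}

\begin{claim}\label{claim: dense}
Suppose that $q\le q^*$, $a$ is finite and $a\s B(p_0,q)\in D$. Then the $(q,a)$-good conditions are dense in $\bb Q$ below $p_0$.
\end{claim}
\begin{proof}
Put $B:=B(p_0,q)$ and let $p_1\le p_0$. Let $q'$ agree with $p_1$ on $B$ and with $q$ elsewhere, so that $q'\le q$. By Claim~\ref{claim: good}, there is a $(q',a)$-good $p\le q'$, and this $p$ is also $(q,a)$-good. Let $p'$ agree with $p$ on $B$ and with $p_1$ elsewhere. Then $p'\le p_1$. Since $a\s B\in D$, the condition $p'$ is still $(q,a)$-good.
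\end{proof}

Let $M$ be a countable elementary submodel of a large $H(\theta)$ containing everything relevant. Let $h\s\bb Q\cap M$ be a filter that contains $q^*$ and meets every dense subset of $\bb Q$ in $M$, and let $f\in\bb Q$ be a lower bound for $h$. The family
\[\mc A:=\{A\in M\mid\exists p\in h\ (p\Vdash_{\bb P}\check A\in\dot{\mc I})\}\]
is countable, and $f$ forces that it is included in $\dot{\mc I}$. Since $\dot{\mc I}$ names a P-ideal and $\bb P$ adds no countable sets of ordinals, we may use \eqref{eq: proj} to extend $f$ in $\bb Q$ and find $A^*\in V$ such that
\[f\Vdash_{\bb P}\check A^*\in\dot{\mc I}\quad\text{and}\quad A\setminus A^*\text{ is finite for all }A\in\mc A.\]

We now recursively construct a tree $T\s{}^{<\omega}\omega$. To each $u\in T$ we attach $p_u\in h$ and $q_u\in\bb Q\cap M$ such that
\[q_u\le q^*\quad\text{and}\quad\im(u)\s B(p_u,q_u)\in D,\]
and to each nonempty $u\in T$ we also attach an ordinal $\alpha_u\in A^*$.

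Begin with $p_\emptyset=q_\emptyset:=q^*$. The immediate successors of a node $u$ are the sequences $v=u{}^\smallfrown\langle n\rangle$ with $n\in B(p_u,q_u)$. For such a $v$, we have $\im(v)\s B(p_u,q_u)$. So, by Claim~\ref{claim: dense}, there is a $(q_u,\im(v))$-good $p_v\in h$. Take witnesses $A$ and $\langle r_\alpha\mid\alpha\in A\rangle$ in $M$. Then $A\in\mc A$, so we can pick $\alpha_v\in A\cap A^*$ different from the ordinals attached to the proper initial segments of $v$. Put $q_v:=r_{\alpha_v}$. The requirements are maintained, and in addition
\[q_v\le q_u\quad\text{and}\quad q_v\Vdash_{\bb Q}\check\alpha_v\in\dot S.\]

By Fact~\ref{fact: selective}, $T$ has a branch $b$ with $B:=\im(b)\in D$. If $n\in B$, then for all large enough $l$,
\[f(n)\le p_{b\restriction l}(n)\le q_{b\restriction l}(n).\]
Thus $f(n)$ is a lower bound for the decreasing sequence $\langle q_{b\restriction l}(n)\mid l<\omega\rangle$. Define $r\in\bb Q$ by letting $r(n):=f(n)$ for $n\in B$, and letting $r(n)$ be any lower bound for that sequence for $n\notin B$. Since $r\le q_{b\restriction l}$ for all $l$, it forces $\dot S\cap\check A^*$ to be infinite. Since $r=_Df$, it forces $\check A^*\in\dot{\mc I}$. But $r\le q^*$, so it forces $\dot S$ to be orthogonal to $\dot{\mc I}$. This is a contradiction.
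\end{proof}

\begin{cor}\label{cor: pid}
Suppose that $\pfa$ holds, $D$ is selective, and each $\bb Q_n$ is $\omega_2$-directed closed. Then $\prod_n\bb Q_n/D$ forces $\pid$.
\end{cor}
\begin{proof}
Every condition in $\bb P$ lies in a generic $G$ induced by some $\bb Q$-generic $H$, so it suffices to consider such a pair. As $\bb Q$ is $\omega_2$-directed closed, it adds no $\omega_1$-sequences, and $V[H]\models\pid$ by Fact~\ref{fact: pfa}. Let $\mc I$ be a P-ideal on $\lambda$ in $V[G]$. It remains a P-ideal in $V[H]$.

If the first alternative holds in $V[H]$, then its witness is already in $V$. Otherwise, $\lambda=\bigcup_{l<\omega}S_l$ in $V[H]$, with each $S_l$ orthogonal to $\mc I$. By Theorem~\ref{thm: orthogonal}, there are orthogonal sets $S_l'\in V[G]$ with $S_l\s S_l'\s\lambda$. Any $\omega$-sequence of $\bb P$-names for them is in $V$. So $\langle S_l'\mid l<\omega\rangle\in V[G]$, and the second alternative holds there.
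\end{proof}

\section{Three counterexamples}\label{sec: models}

In each construction, we prepare a model $V$ from a ground model $\bar V$, and then force over $V$ with an ultraproduct. The standard facts on lifting embeddings that we use can be found in \cite{cummings}. For Theorem~\ref{thmC}, we first use the smaller supercompact cardinal to force $\pfa$. Thus we may assume that $\bar V$ satisfies $\pfa$ and has a supercompact cardinal.

\subsection{\texorpdfstring{$\pid$ and $\aleph_\omega$}{PID and the first singular cardinal}}

\begin{proof}[Proof of Theorem~\ref{thmC}(1)]
In $\bar V$, let $\langle\kappa_n\mid n<\omega\rangle$ be an increasing sequence of measurable cardinals. Put $\mu_0:=\omega_2$ and $\mu_{n+1}:=\kappa_n^+$. Let $V$ be the extension by the full support iteration of the collapses $\col(\mu_n,{<}\kappa_n)$, and let $V^{(n)}$ be the extension by the first $n$ of them. The iteration is $\omega_2$-directed closed, so $V\models\pfa$. In $V$, $\sup_n\kappa_n=\aleph_\omega$ is a strong limit cardinal.

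Fix $n$. In $V^{(n)}$, the cardinal $\kappa_n$ is still measurable. Let $j$ be the ultrapower map by a normal measure over it, and let
\[\bb Q_n:=\col(\mu_n,[\kappa_n,j(\kappa_n)))^{V^{(n)}}.\]
Forcing with $\bb Q_n$ over $V^{(n+1)}$ lifts $j$ to $V^{(n+1)}$, and so adds a $V^{(n+1)}$-measure over $\kappa_n$. The rest of the iteration adds no $\kappa_n$-sequences. Hence forcing with $\bb Q_n$ over $V$ adds a $V$-measure over $\kappa_n$. Also, $\bb Q_n$ is $\mu_n$-directed closed in $V$, because $V$ has no new sequences of length less than $\mu_n$ over $V^{(n)}$.

In $V$, let $D$ be selective, and let $G$ be generic for $\prod_n\bb Q_n/D$. By Corollary~\ref{cor: pid}, $V[G]\models\pid$. No sequences of ordinals of length less than $\aleph_\omega$ are added. So $\aleph_\omega$ is preserved and remains a strong limit, and every $V$-measure over $\kappa_n$ is a $V[G]$-measure. Now apply Lemma~\ref{lem: ultrafilter}.
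\end{proof}

\subsection{\texorpdfstring{$\pid$}{PID} and an inaccessible cardinal}

\begin{proof}[Proof of Theorem~\ref{thmC}(2)]
In $\bar V$, let $\kappa$ be supercompact and let $\ell$ be a Laver function for $\kappa$ \cite{laver}. For $\alpha$ inaccessible and $n<\omega$, consider the $\alpha$-directed closed forcing
\[\bb C(\alpha,n):=\add(\alpha,\alpha^{+\omega})*\dot{\col}(\alpha^{+n+1},2^\alpha),\]
where $2^\alpha$ is evaluated after the first step. It forces $2^\alpha=\alpha^{+n+1}$. Let $\bb L$ be the Easton support iteration of length $\kappa$ that forces with $\bb C(\alpha,n)$ at each Mahlo $\alpha<\kappa$, where $n=\ell(\alpha)$ if $\ell(\alpha)\in\omega$, and $n=0$ otherwise. Let $V$ be the extension by $\bb L*\dot{\add}(\kappa,\kappa^{+\omega})$. This forcing is $\omega_2$-directed closed, so $V\models\pfa$. In $V$, the cardinal $\kappa$ is strongly inaccessible, and
\begin{equation}\label{eq: arithmetic}
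2^\kappa\ge\kappa^{+\omega},\quad\text{while}\quad2^\alpha<\alpha^{+\omega}\text{ for every Mahlo }\alpha<\kappa.
\end{equation}
Let $\bb Q_n:=\col(\kappa^{+n+1},2^\kappa)^V$.

We check, by Silver's master condition argument, that $\kappa$ is measurable in every $\bb Q_n$-extension $V'$ of $V$. Note that $V'$ is an extension of $\bar V$ by $\bb L*\dot{\bb C}(\kappa,n)$. In $\bar V$, put $\mu:=\beth_{\omega+\omega}(\kappa)$, which exceeds the size of this forcing and the value of $2^\kappa$ in $V'$. Choose a $\mu$-supercompactness embedding $j:\bar V\to M$ with critical point $\kappa$ and $j(\ell)(\kappa)=n$. There is no Mahlo cardinal of $M$ in $(\kappa,\mu]$. Hence $j(\bb L)$ factors as $\bb L*\dot{\bb C}(\kappa,n)*\dot{\bb L}'$, where $\bb L'$ is $\mu^+$-closed in $V'$. Forcing with $\bb L'$ lifts $j$ to the $\bb L$-extension of $\bar V$. The pointwise image of the $\bb C(\kappa,n)$-generic is a directed set of size less than $j(\kappa)$ in the target model, so it has a lower bound in $j(\bb C(\kappa,n))$. Forcing below this bound lifts $j$ to $V'$. Both steps are $\mu^+$-closed, so the normal measure derived from the lifted embedding belongs to $V'$.

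In $V$, let $D$ be selective, and let $G$ be generic for $\prod_n\bb Q_n/D$. By Corollary~\ref{cor: pid}, $V[G]\models\pid$. No sequences of ordinals of length less than $\kappa^{+\omega}$ are added. So, in $V[G]$, $\kappa$ is strongly inaccessible and \eqref{eq: arithmetic} holds, and every $V$-measure over $\kappa$ is a $V[G]$-measure. By Lemma~\ref{lem: ultrafilter} with $\kappa_n:=\kappa$, the cardinal $\kappa$ carries a uniform indecomposable ultrafilter.

Finally, suppose that $\kappa$ is measurable in $V[G]$, and let $N$ be an ultrapower by a normal measure over $\kappa$. Then $\kappa$ is Mahlo in $N$, so by \eqref{eq: arithmetic}, $N\models2^\kappa\le\kappa^{+m}$ for some $m<\omega$. As $\mc P(\kappa)\s N$, this gives $2^\kappa\le\kappa^{+m}$ in $V[G]$, contradicting \eqref{eq: arithmetic}.
\end{proof}

\begin{remark}
Both models have the same $H(\omega_2)$ as a model of $\pfa$. So the answer for $\pid$ remains negative if we add Martin's Axiom and $2^{\aleph_0}=\aleph_2$ to the hypothesis.
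\end{remark}

\subsection{\texorpdfstring{$\ssr$ below $2^{\aleph_1}$}{SSR and small cardinals}}

\begin{proof}[Proof of Theorem~\ref{thmB}(2)]
In $\bar V$, let $\delta<\kappa$ be such that $\delta$ is supercompact and $\kappa$ is measurable. Let $\lambda:=2^\kappa$, and fix a nonprincipal ultrafilter $D$ over $\omega$. For a set of ordinals $Z$, let $\bb A(Z)$ be the forcing of countable partial functions from $Z$ to $2$, and let $\bb R(Z):=\bb A(Z)^\omega/D$. These forcings are $\sigma$-closed, and $\sigma$-closed extensions do not change them. If $Z_0$ and $Z_1$ are disjoint, then $\bb R(Z_0\cup Z_1)\cong\bb R(Z_0)\times\bb R(Z_1)$.

Conditions are countable objects. Hence, if $j$ is an elementary embedding into an inner model closed under countable sequences, then
\begin{equation}\label{eq: factor}
j(\bb R(\lambda))\cong\bb R(j[\lambda])\times\bb R(j(\lambda)\setminus j[\lambda]),
\end{equation}
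and $j$ maps $\bb R(\lambda)$ isomorphically onto the first factor.

Let $V$ be the extension of $\bar V$ by $\col(\omega_1,{<}\delta)$, and let $G$ be $\bb R(\lambda)$-generic over $V$. Then $\ch$ holds in $V$ and in $V[G]$. We verify the three remaining properties of $V[G]$.

\smallskip
\emph{The cardinal $\kappa$ carries a uniform indecomposable ultrafilter.} In $V$, let $j$ be the ultrapower map by a normal measure over $\kappa$, and put $Z:=j(\lambda)\setminus j[\lambda]$. Then $|Z|\le\lambda^\kappa=\lambda$. By \eqref{eq: factor}, forcing with $\bb R(Z)$ over $V[G]$ lifts $j$ to $V[G]$. Thus $\kappa$ is a regular cardinal above $\aleph_1$ in $V[G]$, and $\bb R(Z)$ adds a $V[G]$-measure over it. The forcing $\bb A(\lambda)$ projects onto the full product $\bb A(Z)^\omega$, and hence onto $\bb R(Z)$. So Lemma~\ref{lem: ultrafilter} applies with $\bb Q_n:=\bb A(\lambda)$ and $\kappa_n:=\kappa$.

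\smallskip
\emph{We have $\kappa\le2^{\aleph_1}$.} In $V$, partition $\lambda$ into sets $\langle Z_\alpha\mid\alpha<\lambda\rangle$ of size $\aleph_1$. Each $\bb R(Z_\alpha)$ is atomless and, by $\ch$, has size $\aleph_1$. So its generic is coded by a subset of $\omega_1$ that is not in the extension by $\bb R(\lambda\setminus Z_\alpha)$. These subsets of $\omega_1$ are therefore pairwise distinct.

\smallskip
\emph{$\ssr$ holds.} We use the usual argument for stationary reflection in a L\'evy collapse (cf.\ \cite{fms}). In $V[G]$, let $\mu\ge\omega_2$ be a cardinal and let $S\s[\mu]^{\aleph_0}$ be stationary. In $\bar V$, let $j$ be a $\mu$-supercompactness embedding with critical point $\delta$. By \eqref{eq: factor}, $j$ lifts to some $j:V[G]\to M'$ in an extension of $V[G]$ by
\[\col(\omega_1,[\delta,j(\delta)))\times\bb R(j(\lambda)\setminus j[\lambda]).\]
This forcing is $\sigma$-closed, so $S$ remains stationary. The set $R:=j[\mu]$ belongs to $M'$, has size $\aleph_1$ there, and includes $\omega_1$. For each $N\in S$, we have $j[N]=j(N)\in j(S)$. Thus $j(S)\cap[R]^{\aleph_0}$ is stationary in the extension, and hence in $M'$. By elementarity, $S$ reflects in $V[G]$ to a set of size $\aleph_1$ that includes $\omega_1$.
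\end{proof}

\section{Open questions}\label{sec: questions}

\begin{q}
Does Corollary~\ref{cor: pid} hold for every nonprincipal ultrafilter $D$ over $\omega$?
\end{q}

\begin{q}
Is $\ssr+\neg\ch$ consistent with a uniform indecomposable ultrafilter over some $\kappa\le2^{\aleph_1}$?
\end{q}

\end{document}
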